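\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{counterexample}{Counterexample}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathbf{I}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Group}{\mathsf{Group}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Lcl}{\mathrm{Lcl}}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\down}{{\downarrow}}
\newcommand{\sdown}{{\mathring{\downarrow}}}

\begin{document}

\title{Saecular persistence from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghrist and Henselman-Petrusek proved that a diagram of modules indexed by a well ordered set has a unique \emph{saecular decomposition}: a complete lattice homomorphism whose factors are interval diagrams. We give a short, direct proof. Existence rests on one identity, which writes each value of the homomorphism both as a join and as a meet. Uniqueness rests on an explicit recursion. No free lattices are needed, and neither is Birkhoff's theorem on two chains.

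The same argument treats modules, Puppe exact categories, and groups. For groups, an example in the alternating group $A_4$ shows that the original uniqueness assertion needs a further hypothesis, which we supply.
\end{abstract}

\section{Framework}

\begin{quote}
\textbf{lustrum} \emph{(lustr\=\i, n.)} : a term of five years; an interval much shorter than a s{\ae}culum.
\end{quote}

Over a field, a persistence module subject to mild finiteness conditions is a direct sum of interval modules. Over a ring this fails already for $\mathbf Z \xrightarrow{2} \mathbf Z$. Patel \cite{Patel} showed that persistence diagrams survive the loss of direct sums. Ghrist and Henselman-Petrusek \cite{GH} then showed that the decomposition survives too, if summands are replaced by subquotients.

Their construction extends the image and kernel filtrations of a diagram first to a free distributive lattice, then to a free completely distributive lattice, and finally passes to a lattice of sets of intervals. Our purpose is to show that the resulting map can be written down at the start and verified by hand.

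Here is the idea. To an interval $J$ attach two objects. The first, $A_J$, consists of the classes that are born no later than $J$ \emph{and} die no later than $J$. The second, $B_J$, is generated by the classes that are born strictly earlier \emph{or} die strictly earlier. For every down-closed set $D$ of intervals we show that
\[
\bigvee_{J \in D} A_J \;=\; \bigwedge_{J \notin D} B_J .
\]
As a function of $D$, the left side sends unions to joins and the right side sends intersections to meets. The common value is therefore a complete lattice homomorphism. The proof of the identity takes a minimal counterexample and applies the modular law twice.

\section{Results}

Fix a totally ordered set $\I$ and a functor
\[
f : \I \to \E ,
\]
with objects $f_a$ and arrows $f_{ab}: f_a \to f_b$ for $a\le b$. We assume throughout that one of the following holds.
\begin{itemize}
\item \emph{Exact case:} $\E$ is Puppe exact, and each subobject lattice $\Sub(f_a)$ is complete and upper continuous. This includes all diagrams of left or right modules over any ring. For finite $\I$ the conditions on $\Sub(f_a)$ may be dropped, since only finite meets and joins occur below.
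\item \emph{Group case:} $\E = \Group$. A fraction $X/Y$ then means the pointed set of left cosets.
\end{itemize}

Let $\II$ be the set of nonempty intervals of $\I$, where $J \le L$ if $J$ begins no later than $L$ and ends no later than $L$. Put $\down J = \{L : L \le J\}$ and $\sdown J = \down J - \{J\}$. Let $\A(P)$ be the lattice of down-sets of a poset $P$. Let $\Int(J)$ be the class of diagrams that vanish off $J$ and whose arrows within $J$ are invertible. A lattice homomorphism is \emph{complete} if it preserves all meets and joins, the empty ones included.

\subsection{Saecular homomorphisms and series}

\begin{definition}
A \emph{decomposition} of $f$ is a complete homomorphism $\Theta : \A(\II) \to \Sub(f)$ whose \emph{factors} satisfy
\[
\Theta(\down J)\,/\,\Theta(\sdown J) \in \Int(J) \qquad (J \in \II).
\]
\end{definition}

The main theorem is \cite[Theorem 1]{GH}, which we state in the more general form of \cite[\S9.7]{GH}.

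\begin{theorem}
\label{thm:main}
In the exact case, if $\I$ is well ordered, then $f$ has exactly one decomposition $\Omega$.
\end{theorem}

A stronger uniqueness statement comes with the proof. A \emph{linearization} $\sigma$ of $\II$ is a total order $\preceq$ extending $\le$. Given a map $\Sigma$ on $\A(\sigma)$, write $\Sigma^+_J = \Sigma\{L : L \preceq J\}$ and $\Sigma^-_J = \Sigma\{L : L \prec J\}$.

\begin{definition}
A \emph{$\sigma$-series} of $f$ is a complete homomorphism $\Sigma : \A(\sigma) \to \Sub(f)$ such that $\Sigma^+_J/\Sigma^-_J \in \Int(J)$ for all $J$.
\end{definition}

\begin{theorem}[{\cite[Theorems 6 and 7]{GH}}]
\label{thm:series}
In the setting of Theorem \ref{thm:main}, the restriction of $\Omega$ is the only $\sigma$-series of $f$, for every $\sigma$. Its factors are canonically isomorphic to those of $\Omega$.
\end{theorem}

\subsection{Nonabelian groups}

Subgroups $X$ and $Y$ \emph{permute} if $XY = YX$. In the exact case we agree that any two subobjects permute. A decomposition is \emph{permutable} if any two of its values permute at every index.

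\begin{theorem}
\label{thm:group}
In the group case, if $\I$ is well ordered, then $f$ has exactly one permutable decomposition $\Omega$. The conclusions of Theorem \ref{thm:series} hold for it. Moreover, the cokernel of $\Omega(\sdown J) \to \Omega(\down J)$, formed in $\Group$, lies in $\Int(J)$.
\end{theorem}

In \cite[Theorem 3]{GH} uniqueness is asserted without permutability. That assertion is false, by Counterexample \ref{cx:A4}.

\subsection{Other index sets, and saecular functors}

Say that $f$ satisfies (DCC) if, for each $a$, the images of the arrows into $f_a$ form a well ordered chain, and so do the kernels of the arrows out of $f_a$. This is automatic when $\I$ is well ordered. The next result contains the well-ordered criterion of \cite[\S9.8]{GH} and the finite height case of \cite[Remark 1]{GH}.

\begin{theorem}
\label{thm:chains}
Let $\I$ be any totally ordered set. If $f$ satisfies \emph{(DCC)}, then it has a permutable decomposition $\Omega$. If each lattice $\Sub(f_a)$ satisfies the descending chain condition, then it has no other.
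\end{theorem}

Let $\Lcl(\II)$ be the category whose objects are differences of down-sets of $\II$. Its arrows $X \to Y$ are the sets $S \subseteq X \cap Y$ that are up-closed in $X$ and down-closed in $Y$, and they compose by intersection.

\begin{theorem}
\label{thm:functor}
In the exact case, any decomposition $\Omega$ extends to an exact functor $\Lcl(\II) \to [\I,\E]$. Any two extensions differ by a unique natural isomorphism that is the identity on down-sets.
\end{theorem}

An exact functor sends $\{J\}$ to the quotient of its values at $\down J$ and $\sdown J$. Thus Theorems \ref{thm:main} and \ref{thm:functor} together give \cite[Theorem 2]{GH}.

\section{Organization}

We discuss earlier work in \S\ref{sec:lit} and list the elementary facts we use in \S\ref{sec:def}. The whole proof of Theorems \ref{thm:main} and \ref{thm:series} lies in \S\ref{sec:exist} and \S\ref{sec:unique}. Those sections apply to groups as written, and \S\ref{sec:group} adds what is special to Theorem \ref{thm:group}. The appendices prove Theorems \ref{thm:chains} and \ref{thm:functor}; nothing else depends on them.

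\section{Literature}
\label{sec:lit}

\emph{Saecular persistence.} The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{GH}. Its existence half uses Birkhoff's theorem on two chains \cite{Birkhoff}, Tunnicliffe's free completely distributive lattices \cite{Tunnicliffe}, an extension theorem proved with finite antichains and algebraic lattices, and a computation of the filtrations induced on subquotients. Groups require a separate distributivity theorem. We use none of these. We do take two ideas from \cite{GH}. One is the join formula for $\Omega$, which is derived there as a consequence (Theorem 8) and serves here as the definition. The other is to prove uniqueness by induction along a linearization. The inductive step in \cite{GH} compares an arbitrary series with $\Omega$; ours is a formula that does not involve $\Omega$. Later work of Luo and Henselman-Petrusek \cite{LH} treats finite index sets, and again obtains the homomorphism from Birkhoff's theorem.

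\medskip\noindent
\emph{Functorial filtrations.} Condition (DCC) and the subobjects $M^\pm_J$, $K^\pm_J$ below come from Crawley-Boevey's work on vector spaces \cite{CB}, which adapts the functorial filtration method of \cite{Ringel}. Our Lemma \ref{lem:transport} is a variant of his Lemma 3.1, and property \eqref{eq:cover} is a form of his strong covering property. Choosing first an image and then a kernel, as we do in Lemma \ref{lem:identity}, parallels his Lemmas 6.2 and 7.1. He uses these tools with one lexicographic order to obtain a direct sum. We need all down-sets at once, in categories where complements need not exist.

\medskip\noindent
\emph{Lattices and exact categories.} For two finite chains in a modular lattice, rewriting a join of meets as a meet of joins is the classical step in Birkhoff's proof \cite[III, \S7]{Birkhoff}. A version for subgroups appears in \cite[\S10]{GH}. Lemma \ref{lem:identity} is an infinitary form of that identity. The simplification comes from proving the infinitary form directly, so that completeness needs no separate argument. Theorem \ref{thm:functor} is a formal result in the style of Grandis \cite{Grandis}; see also \cite[\S7.3]{GH}.

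\section{Definitions}
\label{sec:def}

\noindent\textbf{Intervals.} Adjoin a greatest index $\infty$ to $\I$, and extend every diagram by zero there. Intervals remain subsets of $\I$. For an index $c$, write $c < J$ if $c$ lies strictly below every element of $J$, and $c > J$ dually. Then $J \le L$ means that
\[
c < J \implies c < L \qquad\text{and}\qquad c > L \implies c > J .
\]
If $\I$ is well ordered, the intervals are the sets $[p,q)$ with $p < q \le \infty$, and $[p,q) \le [p',q')$ iff $p \le p'$ and $q \le q'$.

\medskip\noindent
\textbf{Subobjects.} A well-powered category is \emph{Puppe exact} if it has a zero object, kernels and cokernels, and each arrow factors as a cokernel followed by a kernel. In such a category, ``injective'' and ``surjective'' will mean mono and epi. We use four facts about an arrow $\phi$ and subobjects $X,Y,Z$.
\begin{itemize}
\item[(F1)] Direct and inverse images respect composition. Direct images preserve joins, inverse images preserve meets, and
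\[
\phi^{-1}\phi X = X \vee \Ker\phi, \qquad \phi\phi^{-1}Y = Y \wedge \Img\phi .
\]
\item[(F2)] If $X \le Z$ and $X$ permutes with $Y$, then $Z \wedge (X \vee Y) = X \vee (Z \wedge Y)$.
\item[(F3)] If $\mathcal C$ is a chain in $\Sub(f_a)$, then $Z \wedge \bigvee \mathcal C = \bigvee_{X \in \mathcal C} (Z \wedge X)$.
\item[(F4)] A map $X/Y \to X'/Y'$ induced by $\phi$ is injective iff $X \wedge \phi^{-1}Y' = Y$. It is surjective iff $\phi X$ and $Y'$ permute and have join $X'$. It is invertible iff it is both injective and surjective.
\end{itemize}
For modules and groups these are immediate on elements; (F2) is Dedekind's law. In a Puppe exact category, (F1), (F2) and (F4) are the standard calculus of subquotients \cite[Chapters 1--2]{Grandis}, and (F3) is our hypothesis of upper continuity.

\medskip\noindent
\textbf{Subdiagrams.} An element of $\Sub(f)$ is a family $X_a \in \Sub(f_a)$ with $f_{ab}X_a \le X_b$. Meets, joins and quotients are formed index by index. In \cite{GH} the lattice hypothesis is sometimes placed on $\Sub(f)$. This implies ours, because $\Sub(f_a)$ is isomorphic to an order interval of $\Sub(f)$, namely the subdiagrams that vanish before $a$ and agree with $f$ after $a$.

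\section{Existence}
\label{sec:exist}

Assume (DCC). For $a \in J \in \II$, define subobjects of $f_a$ by
\begin{align*}
M^+_J(a) &= \bigwedge_{p \in J,\ p \le a} \Img f_{pa}, &
K^+_J(a) &= \bigwedge_{q > J} \Ker f_{aq}, &
A_J(a) &= M^+_J(a) \wedge K^+_J(a), \\
M^-_J(a) &= \bigvee_{p < J} \Img f_{pa}, &
K^-_J(a) &= \bigvee_{q \in J,\ q \ge a} \Ker f_{aq}, &
B_J(a) &= M^-_J(a) \vee K^-_J(a).
\end{align*}
For $J = [p,q)$ this reads $A_J(a) = \Img f_{pa} \wedge \Ker f_{aq}$. For $a \notin J$, put $A_J(a) = 0$ and $B_J(a) = f_a$. In the group case $K^-_J(a)$ is normal in $f_a$, so it permutes with every subgroup.

\subsection{The identity}

\begin{lemma}
\label{lem:identity}
For every $D \in \A(\II)$ and $a \in \I$,
\begin{equation}
\label{eq:identity}
\bigvee_{J \in D} A_J(a) = \bigwedge_{J \notin D} B_J(a).
\end{equation}
\end{lemma}

\begin{proof}
Call the left side $U$ and the right side $V$, and omit the argument $a$. Intervals that miss $a$ contribute to neither side.

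\medskip\noindent
\underline{Claim 1.} $U \le V$. \emph{Proof.} Let $J \in D$ and $L \notin D$ contain $a$. Since $L \not\le J$, either some $p \in J$ satisfies $p < L$, or some $q \in L$ satisfies $q > J$. Accordingly $M^+_J \le \Img f_{pa} \le M^-_L$ or $K^+_J \le \Ker f_{aq} \le K^-_L$. In both cases $A_J \le B_L$.

\medskip\noindent
\underline{Claim 2.} $V \le U$. \emph{Proof.} Suppose not. Since $\Img f_{aa} = \Ker f_{a\infty} = f_a$, condition (DCC) provides a least image $M$, and then a least kernel $K$, such that
\[
V \wedge M \not\le U, \qquad M \wedge K \not\le U .
\]
The set
\[
J = \{p \le a : \Img f_{pa} \ge M\} \cup \{q \ge a : \Ker f_{aq} < K\}
\]
is an interval containing $a$. It has $M^+_J = M$ and, as $K \ne 0$, also $K^+_J = K$. Thus $A_J \not\le U$, so $J \notin D$, so $V \le B_J$.

Now $M^-_J$ is the join of the images smaller than $M$, and $K^-_J$ is the join of the kernels smaller than $K$. Minimality and (F3) give
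\[
V \wedge M^-_J \le U, \qquad W := M \wedge K^-_J \le U .
\]
By Claim 1, $W \le V$. In the group case $W$ is normal in $M$, so it permutes with $M^-_J$. Two applications of (F2) yield
\[
V \wedge M = V \wedge M \wedge (M^-_J \vee K^-_J) = V \wedge (M^-_J \vee W) = (V \wedge M^-_J) \vee W \le U ,
\]
contrary to the choice of $M$.
\end{proof}

\subsection{Interval factors}

\begin{lemma}
\label{lem:transport}
If $a \le b$ lie in $J$ and $\phi = f_{ab}$, then $\phi A_J(a) = A_J(b)$ and $\phi^{-1}B_J(b) = B_J(a)$.
\end{lemma}

\begin{proof}
By (DCC), we may take $p \le a$ in $J$ and $q > J$ so small that $M^+_J(c) = \Img f_{pc}$ and $K^+_J(c) = \Ker f_{cq}$ for both $c = a$ and $c = b$. Then $A_J(c) = f_{pc}\Ker f_{pq}$ by (F1), which gives the first equation.

For $q \ge b$, (F1) gives $\phi \Ker f_{aq} = \Img\phi \wedge \Ker f_{bq}$. Hence $\phi K^-_J(a) = \Img\phi \wedge K^-_J(b)$, by (F3). Also $\phi M^-_J(a) = M^-_J(b)$. By (F2),
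\[
\phi B_J(a) = M^-_J(b) \vee \bigl(\Img\phi \wedge K^-_J(b)\bigr) = \Img\phi \wedge B_J(b).
\]
Apply $\phi^{-1}$. Since $\Ker\phi \le K^-_J(a) \le B_J(a)$, the result is the second equation.
\end{proof}

\begin{proposition}
\label{prop:exist}
Let $(\Omega D)_a$ be the common value in \eqref{eq:identity}. Then $\Omega$ is a decomposition of $f$.
\end{proposition}

\begin{proof}
Each $A_J$ is a subdiagram, by Lemma \ref{lem:transport} and the fact that $f_{ab}A_J(a) = 0$ for $b > J$. Hence so is $\Omega D$. The left side of \eqref{eq:identity} shows that $\Omega$ preserves all joins, and the right side shows that it preserves all meets. The right side also gives
\[
\Omega(\sdown J)_a = \Omega(\down J)_a \wedge B_J(a).
\]
Thus the factor at $J$ vanishes for $a \notin J$. For $a \in J$, the definitions give $A_L(a) \le A_J(a)$ whenever $L \le J$, so the factor is
\begin{equation}
\label{eq:factor}
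A_J(a) \,/\, \bigl(A_J(a) \wedge B_J(a)\bigr).
\end{equation}
Let $a \le b$ lie in $J$. By (F4), the map that $f_{ab}$ induces on these quotients is surjective by the first equation of Lemma \ref{lem:transport}, and injective by the second.
\end{proof}

\section{Uniqueness}
\label{sec:unique}

\subsection{From decompositions to series}

\begin{lemma}
\label{lem:restrict}
A permutable decomposition $\Theta$ restricts to a $\sigma$-series with canonically isomorphic factors, for every $\sigma$. Every $D \in \A(\II)$ lies in $\A(\sigma)$ for some $\sigma$.
\end{lemma}

\begin{proof}
The down-sets $\down J$ and $\{L : L \prec J\}$ have union $\{L : L \preceq J\}$ and intersection $\sdown J$. By (F4), the identity of $f$ induces an isomorphism $\Theta(\down J)/\Theta(\sdown J) \to \Theta^+_J/\Theta^-_J$. For the second assertion, order $\II$ lexicographically by beginning and end, then move the members of $D$ to the front.
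\end{proof}

\subsection{The recursion}

Let $\I$ be well ordered. Then so is every linearization $\sigma$. Indeed, an infinite $\prec$-descending sequence $[p_n,q_n)$ would have a subsequence on which $p_n$ is nondecreasing, and there $q_n$ would strictly decrease.

Let $\Sigma$ be a $\sigma$-series. Because it preserves joins,
\begin{equation}
\label{eq:joins}
\Sigma D = \bigvee_{L \in D} \Sigma^+_L \qquad (D \in \A(\sigma)).
\end{equation}
Whenever $X \not\le Y$ in $\Sub(f_a)$, there is an interval $L$ such that
\begin{equation}
\label{eq:cover}
X \wedge (\Sigma^-_L)_a \le Y \qquad\text{and}\qquad X \wedge (\Sigma^+_L)_a \not\le Y .
\end{equation}
To see this, note that $\Sigma\II = f$, so some $L$ satisfies the second condition, by \eqref{eq:joins} and (F3). The least such $L$ satisfies the first, for the same reason.

\begin{lemma}
\label{lem:pull}
Let $D \in \A(\sigma)$ and $a \le b \le \infty$. If every interval outside $D$ that contains $a$ also contains $b$, then $(\Sigma D)_a = f_{ab}^{-1}(\Sigma D)_b$.
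\end{lemma}

\begin{proof}
Put $Y = (\Sigma D)_a$ and $X = f_{ab}^{-1}(\Sigma D)_b$, so $Y \le X$. If $X \not\le Y$, take $L$ as in \eqref{eq:cover}. The second condition forces $L \notin D$, hence $\Sigma D \le \Sigma^-_L$. By hypothesis either $a \notin L$ or $a,b \in L$, so $f_{ab}$ is injective on $\Sigma^+_L/\Sigma^-_L$. By (F4),
\[
X \wedge (\Sigma^+_L)_a \le f_{ab}^{-1}(\Sigma^-_L)_b \wedge (\Sigma^+_L)_a = (\Sigma^-_L)_a .
\]
The two meets in \eqref{eq:cover} are therefore equal, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:unique}
If $\I$ is well ordered, then $f$ has at most one $\sigma$-series.
\end{proposition}

\begin{proof}
Let $\Sigma$ be one, and let $J = [p,q)$. If $L \succ J$ contains $p$, then it contains $q$, since otherwise $L \le J$. Lemma \ref{lem:pull} gives $(\Sigma^+_J)_p = f_{pq}^{-1}(\Sigma^+_J)_q$. Now $\Sigma^+_J/\Sigma^-_J$ vanishes off $J$, in particular at $q$, and $f_{pa}$ is surjective on it for $a \in J$. Therefore
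\begin{equation}
\label{eq:recursion}
(\Sigma^+_J)_a =
\begin{cases}
(\Sigma^-_J)_a \vee f_{pa}\,f_{pq}^{-1}(\Sigma^-_J)_q & a \in J, \\
(\Sigma^-_J)_a & a \notin J.
\end{cases}
\end{equation}
So $\Sigma^-_J$ determines $\Sigma^+_J$. By \eqref{eq:joins}, the terms $\Sigma^+_L$ with $L \prec J$ determine $\Sigma^-_J$. By induction along $\sigma$ every $\Sigma^+_J$ is determined, and hence so is $\Sigma$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:series}}

\begin{proof}
Proposition \ref{prop:exist} supplies a decomposition $\Omega$. In the exact case every decomposition is permutable. By Lemma \ref{lem:restrict} and Proposition \ref{prop:unique}, each one restricts to the only $\sigma$-series, with canonically isomorphic factors. Any two decompositions thus agree on every $\A(\sigma)$, and these lattices cover $\A(\II)$.
\end{proof}

\section{Decompositions in $\Group$}
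\label{sec:group}

\begin{lemma}
\label{lem:permute}
The decomposition $\Omega$ of Proposition \ref{prop:exist} is permutable.
\end{lemma}

\begin{proof}
Work at an index $a$, and let $J,L$ contain $a$. Images form a chain, so we may assume $M^+_J \le M^+_L$. Then $A_J \le M^+_L$ and $A_L \trianglelefteq M^+_L$, so $A_J$ permutes with $A_L$. A subgroup that permutes with each member of a family permutes with their finite products, hence with their join. Using this twice shows that $\Omega D$ permutes with $\Omega D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Given Lemma \ref{lem:permute}, the proof of Theorems \ref{thm:main} and \ref{thm:series} applies to permutable decompositions. It remains to treat the cokernels, which clearly vanish off $J$. For $a \le b$ in $J$, Lemma \ref{lem:transport} shows that $A_J(a) \to A_J(b)$ is onto, and that the denominator of \eqref{eq:factor} at $a$ is the preimage of the denominator at $b$. By the correspondence theorem, the same is true of their normal closures. The induced map of cokernels is therefore an isomorphism.
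\end{proof}

\begin{counterexample}[Non-uniqueness without permutability]
\label{cx:A4}
Let $G$ be the alternating group on four letters, $V$ its normal subgroup of order $4$, and $C$ a subgroup of order $3$. On $\I = \{1,2,3\}$ consider
\[
f = (\,C \hookrightarrow G \twoheadrightarrow G/V\,).
\]
For any nontrivial subgroup $W \le V$, there are subdiagrams
\[
H = (C \to C \to G/V) \in \Int(\I), \qquad N = (1 \to W \to 1) \in \Int(\{2\}).
\]
Their meet is trivial. Their join is $f$, because $G$ has no subgroup of order $6$. So $\{0,H,N,f\}$ is a Boolean sublattice of $\Sub(f)$.

Let $\Theta_W D$ be $0$, $H$, $N$ or $f$ according as $D$ contains neither, only the first, only the second, or both of the intervals $\I$ and $\{2\}$. This is a complete homomorphism. The two intervals are incomparable, so the factor at $\I$ is $H$, the factor at $\{2\}$ is $N$, and all other factors vanish. The four choices of $W$ thus give four decompositions, whether factors are read as cosets or as cokernels. Even the size of the factor at $\{2\}$ depends on the choice. Only $\Theta_V = \Omega$ is permutable.
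\end{counterexample}

\appendix

\section{Proof of Theorem \ref{thm:chains}}

\begin{proof}
Existence is Proposition \ref{prop:exist} with Lemma \ref{lem:permute}. For uniqueness, assume the descending chain condition in each $\Sub(f_a)$, and let $\Sigma$ be any $\sigma$-series. Adjoin a least index $-\infty$ at which all diagrams vanish.

\medskip\noindent
\underline{Claim 1.} Property \eqref{eq:cover} holds, and hence so does Lemma \ref{lem:pull}. \emph{Proof.} Given $X \not\le Y$, let $C \in \A(\sigma)$ consist of those $L$ with $X \wedge (\Sigma^+_L)_a \le Y$. By \eqref{eq:joins} and (F3), $X \wedge (\Sigma C)_a \le Y$, so $C \ne \II$. If $\II - C$ had no least element, then $(\Sigma C)_a = \bigwedge_{L \notin C}(\Sigma^+_L)_a$. This meet would be attained at some $L \notin C$, which would put $L$ in $C$. So a least element exists, and it satisfies \eqref{eq:cover}. The proof of Lemma \ref{lem:pull} used well-ordering only through \eqref{eq:cover}.

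\medskip\noindent
\underline{Claim 2.} Let $D \in \A(\sigma)$, $b \in \I$ and $-\infty \le a \le b$. If every interval in $D$ that contains $b$ also contains $a$, then $(\Sigma D)_b = f_{ab}(\Sigma D)_a$. \emph{Proof.} Call the two sides $X$ and $Y$, so $Y \le X$. If $X \not\le Y$, take $L$ as in \eqref{eq:cover}, at the index $b$. Then $L \in D$, for otherwise $X = X \wedge (\Sigma^-_L)_b \le Y$. Hence $(\Sigma^-_L)_b \le Y$, and $f_{ab}$ is surjective on $\Sigma^+_L/\Sigma^-_L$. So $(\Sigma^+_L)_b = f_{ab}(\Sigma^+_L)_a \vee (\Sigma^-_L)_b \le Y$, a contradiction.

\medskip
Now let $\Theta$ be a permutable decomposition. By Lemma \ref{lem:restrict}, both Lemma \ref{lem:pull} and Claim 2 apply to $\Theta D$ for every $D \in \A(\II)$. For $c \in \I$ consider the down-sets
\[
E_c = \{J : c > J\}, \qquad F_c = \II - \{J : c < J\}.
\]
Let $a \le c \le b$ in $\I$. Apply Claim 2 to the pair $(-\infty,b)$, Lemma \ref{lem:pull} to $(a,c)$ and $(a,\infty)$, and Claim 2 to $(c,b)$. This gives, in order,
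\begin{equation}
\label{eq:generators}
(\Theta E_c)_b = 0, \qquad (\Theta E_c)_a = \Ker f_{ac}, \qquad (\Theta F_c)_a = f_a, \qquad (\Theta F_c)_b = \Img f_{cb}.
\end{equation}
These values determine $\Theta$, since every down-set is a union of sets
\[
\down J = \bigcap_{c \in J} F_c \;\cap \bigcap_{c \in \I,\ c > J} E_c . \qedhere
\]
\end{proof}

\begin{remark}
Under (DCC) alone, the left side of \eqref{eq:identity} shows that $\Omega$ satisfies \eqref{eq:generators}. The last three joins are attained at $[a,c)$ (when $a<c$), $[a,\infty)$ and $[c,\infty)$. So $\Omega$ extends the kernel and image filtrations, and is the saecular CDI homomorphism of \cite[\S9.1]{GH}.
\end{remark}

\section{Proof of Theorem \ref{thm:functor}}

\begin{proof}
A \emph{presentation} of an object $X$ of $\Lcl(\II)$ is a pair $\alpha = (C,D)$ of down-sets with $C \subseteq D$ and $X = D - C$. Order all such pairs componentwise. Then $Q(C,D) = \Omega D/\Omega C$ is a functor on this poset, with $Q(\emptyset,D) = \Omega D$. If $(C,D) \le (C',D')$ present the same object, then $D' = D \cup C'$ and $C = D \cap C'$, so the induced map is invertible by (F4).

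Each $X$ has a least presentation $\underline X$, with $D = \down X$, and a greatest presentation $\overline X$, with $C = \II - {\uparrow}X$. Put $FX = Q(\underline X)$, and identify it with $Q(\alpha)$, for any presentation $\alpha$ of $X$, by way of $\underline X \le \alpha$. Presentations $\alpha \le \beta$ of $X$ and $Y$ then induce a map $r_{XY} : FX \to FY$. Since $\underline X \le \alpha \le \beta \le \overline Y$, this map equals $Q(\underline Y \le \overline Y)^{-1} \circ Q(\underline X \le \overline Y)$, so it does not depend on $\alpha$ and $\beta$. Hence $r_{YZ}\,r_{XY} = r_{XZ}$ whenever $X,Y,Z$ have increasing presentations.

If $(C,D)$ presents $X$, then an up-closed $S \subseteq X$ has the larger presentation $(D - S, D)$, and a down-closed $S \subseteq X$ has the smaller presentation $(C, C \cup S)$. We may therefore send an arrow $S : X \to Y$ to $r_{SY}\,r_{XS}$. This rule preserves identities and extends $\Omega$.

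\medskip\noindent
\underline{Claim 1.} $F$ is a functor. \emph{Proof.} Let $T : Y \to Z$ be a second arrow, and put $W = S \cap T$. The triples $(X,S,W)$, $(S,Y,T)$ and $(W,T,Z)$ have increasing presentations, by the preceding paragraph. So does $(S,W,T)$: if $(C,D)$ presents $Y$, take
\[
(C,\, C \cup S) \le ((C \cup S) - T,\, C \cup S) \le (D - T,\, D).
\]
Therefore $r_{TZ}(r_{YT}\,r_{SY})r_{XS} = r_{TZ}(r_{WT}\,r_{SW})r_{XS} = r_{WZ}\,r_{XW}$.

\medskip\noindent
\underline{Claim 2.} $F$ is exact. \emph{Proof.} Clearly $F\emptyset = 0$. If $S$ is down-closed in $Y = D - C$, then $FS \to FY \to F(Y - S)$ is the short exact sequence
\[
\Omega(C \cup S)/\Omega C \to \Omega D/\Omega C \to \Omega D/\Omega(C \cup S).
\]
So $r_{SY}\,r_{XS}$ is an epi with kernel $F(X - S)$, followed by a mono with cokernel $F(Y - S)$. In $\Lcl(\II)$, the objects $X - S$ and $Y - S$ are the kernel and cokernel of $S : X \to Y$.

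\medskip\noindent
\underline{Claim 3.} $F$ is unique in the stated sense. \emph{Proof.} Let $F'$ be another exact extension. For a presentation $\alpha = (C,D)$ of $X$, let $\pi_\alpha : D \to X$ be the cokernel of $C \to D$. Both $F\pi_\alpha$ and $F'\pi_\alpha$ are cokernels of $\Omega C \to \Omega D$, so a unique isomorphism $\eta_X$ satisfies $\eta_X \circ F\pi_\alpha = F'\pi_\alpha$. Precomposing with the inclusion $\down X \to D$ shows that $\eta_X$ is independent of $\alpha$. It is the identity on down-sets, and any natural isomorphism with that property must satisfy the same equation.

For naturality it suffices to treat arrows $u$ of the forms $X \to S$ and $S \to Y$ above. With the presentations $\alpha \le \beta$ given there, $u\,\pi_\alpha = \pi_\beta\,\iota$ for an inclusion $\iota$ of down-sets. The naturality square of $u$ thus commutes after composition with the epi $F\pi_\alpha$, and so it commutes.
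\end{proof}

\end{document}
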